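\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{{\bf E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\bf R}}

\begin{document}

\title{On the Limit Distributions of Sidon Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compact group with Haar measure $\mu$, and let $E$ be a Sidon subset of its dual object, with Sidon constant $S(E)$. Let $f$ be a real Sidon series with $\|f\|_2\le1$ whose Fourier coefficients have norm at most $\eps$. We prove that
$$\int_{-\infty}^\infty\Bigl|\,\mu[f\ge\alpha]-P\bigl[\sqrt{v_+}\,Z\ge\alpha\bigr]\Bigr|\,d\alpha\le C\,S(E)^2\eps^c .$$
Here $v$ is the part of $f^2$ formed by its Fourier coefficients larger than $\sqrt\eps$, $Z$ is an independent standard Gaussian variable, and $C,c>0$ are absolute constants. Thus every limit law of Sidon series with small coefficients is a mixture of Gaussian laws, and the central limit theorem holds exactly when the fourth moments tend to $3$. No gap or independence condition is assumed, and $G$ need not be abelian. We also treat arbitrary coefficients and Banach valued series, and we prove a law of the iterated logarithm.
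\end{abstract}

\section{Introduction}

Let $G$ be a compact group, with normalized Haar measure $\mu$ and dual object $\widehat G$. For $F\in L^2(G)$ and $\pi\in\widehat G$ of degree $d_\pi$, put $\hat F(\pi)=\int F(x)\pi(x)^*\,d\mu(x)$. The {\em singular values of $F$} are those of all the matrices $\hat F(\pi)$, each repeated $d_\pi$ times, and $|F|_p$ denotes their $\ell^p$ norm. For $\tau>0$, we write $[F]_\tau$ for the trigonometric polynomial obtained by replacing with $0$, in the singular value decomposition of each $\hat F(\pi)$, the singular values that do not exceed $\tau$. When $G$ is abelian, this simply means that
$$|F|_p=\Bigl(\sum_\gamma|\hat F(\gamma)|^p\Bigr)^{1/p},\qquad [F]_\tau=\sum_{|\hat F(\gamma)|>\tau}\hat F(\gamma)\gamma .$$

\begin{definition}
A set $E\subset\widehat G$ is a Sidon set if $|f|_1\le S\|f\|_\infty$ for some $S\ge1$ and all trigonometric polynomials $f$ with spectrum in $E$. The least such $S$ is the Sidon constant $S(E)$. A real Sidon series on $E$ is the real part of a polynomial whose spectrum lies in $E$ and omits the trivial representation.
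\end{definition}

Pisier \cite{Pi1} compared the moments of Sidon series with those of Rademacher series. Asmar and Montgomery-Smith went on to compare the distribution functions. They proved the following theorem, and an analogue for noncommutative groups.

\begin{theorem}[\cite{AM}]\label{th:AM}
Let $G$ be abelian, let $E=\{\gamma_k\}$ be a Sidon set, and let $r_k$ be the Rademacher functions. There is $c_1$, depending only on $S(E)$, such that for all $a_1,\dots,a_N$ in a Banach space and all $\alpha>0$,
$$c_1^{-1}P\Bigl[\bigl\|\sum a_kr_k\bigr\|\ge c_1\alpha\Bigr]\le\mu\Bigl[\bigl\|\sum a_k\gamma_k\bigr\|\ge\alpha\Bigr]\le c_1P\Bigl[\bigl\|\sum a_kr_k\bigr\|\ge\alpha/c_1\Bigr].$$
\end{theorem}

This gives the distribution up to constants, and leaves open what the distribution actually is. For series with Hadamard gaps and small coefficients, Salem and Zygmund \cite{SZ} showed that it is asymptotically Gaussian. That is false for Sidon sets in general. In the example of Erd\H os and Fortet,
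$$N^{-1/2}\sum_{k=1}^N\bigl(\cos(2^k-1)x+\cos2(2^k-1)x\bigr),$$
the spectrum is a Sidon set, and the limit is a Gaussian variable with a random variance. Central limit theorems for lacunary sums have since been proved by Erd\H os \cite{Er}, Gaposhkin \cite{Ga}, Berkes \cite{Be}, Aistleitner and Berkes \cite{AB}, and many others; see the survey \cite{ABT}. These depend on the growth of the frequencies, or on a count of the solutions of linear equations in arbitrarily many unknowns. We know of no such theorem for arbitrary Sidon sets, even in the integers.

Our main result says that a random variance is the only thing that can happen, for every Sidon set of every compact group. Functions on $G$ are regarded as random variables, and $Z$ is a standard Gaussian variable independent of them. We put $v_\pm=\max(\pm v,0)$, and use the Kantorovich distance
$$d(X,Y)=\sup\bigl\{|\E\varphi(X)-\E\varphi(Y)|:\ \varphi\hbox{ is 1-Lipschitz}\bigr\}.$$
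For real variables this is $\int|P[X\ge\alpha]-P[Y\ge\alpha]|\,d\alpha$. Unless otherwise stated, $A$, $C$ and $c$ denote positive absolute constants, which may change from line to line.

\begin{theorem}\label{th:main}
Let $f$ be a real Sidon series on $E$, with $\|f\|_2\le1$ and $|f|_\infty\le\eps\le1$. Put $v=[f^2]_{\sqrt\eps}$. Then $|v|_{5/3}\le CS(E)^A$, and
$$d\bigl(f,\ \sqrt{v_+}\,Z\bigr)\le C\,S(E)^2\eps^c .$$
\end{theorem}

The bound on $|v|_{5/3}$ means that, to any given accuracy in $L^2$, the variance $v$ is a polynomial with a bounded number of terms. It is read off from $f^2$. On the circle it therefore involves only the equations $n_k\pm n_l=b$ between two frequencies, and all longer relations are negligible.

\begin{corollary}\label{cor:clt}
Let $f_n$ be real Sidon series on sets $E_n$, possibly for different groups, with $\sup_nS(E_n)\le S<\infty$, $\|f_n\|_2=1$ and $|f_n|_\infty\to0$. Every limit law of $(f_n)$ is the law of $\sqrt V Z$, where $V$ is independent of $Z$, $0\le V\le CS^2$ and $\E V=1$. Furthermore,
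\begin{equation}\label{eq:normal}
d(f_n,Z)\le CS^2\bigl(|f_n|_\infty+|f_n^2-1|_\infty\bigr)^c,
\end{equation}
and the following are equivalent:
$${\rm(a)}\ \ f_n\to Z\hbox{ in law};\qquad{\rm(b)}\ \ \int f_n^4\,d\mu\to3;\qquad{\rm(c)}\ \ |f_n^2-1|_\infty\to0 .$$
\end{corollary}

When some coefficients are large, a random mean appears as well. Write $gF(x)=F(g^{-1}x)$, and associate with $f$ the neighborhoods of the identity
\begin{equation}\label{eq:B}
B_\eps=\bigl\{g\in G:\ |gf-f|_\infty\le\eps,\ \ |g(f^2)-f^2|_\infty\le\eps\bigr\}.
\end{equation}

\begin{theorem}\label{th:general}
Let $f$ be any real Sidon series on $E$ with $\|f\|_2\le1$, and let $0<\eps\le1$. Let $m$ be the average of $gf$ over $g\in B_\eps$, and put $v=[f^2-m^2]_{\sqrt\eps}$. Then $|m|_1\le CS(E)^A\eps^{-1.01}$, $|v|_{5/3}\le CS(E)^A$, and
$$d\bigl(f,\ m+\sqrt{v_+}\,Z\bigr)\le C\,S(E)^2\eps^c .$$
\end{theorem}

None of these bounds depends on the number of terms of $f$. Corollary \ref{cor:clt} contains both the theorem of Salem and Zygmund and the asymptotic normality of linear functionals of a random orthogonal matrix \cite{DDN}. The equivalence of (a) and (b) is an analogue of the fourth moment theorem of Nualart and Peccati for Wiener chaos \cite{NP}. There is also a parallel in ergodic theory: an ergodic process whose spectral measure is continuous and carried by a Kronecker set \cite{FS}, or by an independent Helson set \cite{Pa}, is Gaussian. In those results the spectrum is algebraically independent, which is not assumed here.

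The proof rests on Lemma \ref{lem:main}, an approximate form of Stein's identity. We observe a random translate of a Sidon series through strong Gaussian noise. The observation carries too little information to recover the translate of a Sidon series with small coefficients, yet it is enough to recover the translate of the error in Stein's identity. The two must therefore be almost orthogonal. This is similar in spirit to the sampling argument of Katz and Trevisan for locally decodable codes \cite{KT}. Other borrowed ideas are credited where they are used.

\section{A principle for Gaussian approximation}

In this section $E$ is a finite Sidon set that omits the trivial representation, and $S$ is any number with $S\ge S(E)$. Let $H$ be the space of real polynomials with spectrum in $E\cup\bar E$, and let $\Pi$ be the orthogonal projection onto $H+iH$. Integrals without a measure are taken with respect to $\mu$. ``Invariant'' means invariant under all $F\mapsto gF$.

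We write $X\lesssim Y$, or $X=O(Y)$, when $|X|\le CS^AY$. If this notation occurs in a hypothesis, then $C$ and $A$ in the conclusion depend only on those in the hypothesis. Throughout, $0<\delta\le1$.

We shall use the inequalities
\begin{gather}
\Bigl|\int FF'\Bigr|\le|F|_p|F'|_{p'},\qquad|F|_\infty\le\|F\|_1\le\|F\|_2=|F|_2,\notag\\
\|F\|_2\le|F|_{5/3}^{5/6}|F|_\infty^{1/6},\qquad|F|_{5/2}\le\|F\|_2^{4/5}|F|_\infty^{1/5},\label{eq:interp}
\end{gather}
where $p'$ is conjugate to $p$. The operator
$$\Sigma_Fz=\int\langle z,gF\rangle\,gF\,dg$$
commutes with translations, and its eigenvalues are the squares of the singular values of $F$. The function $[F]_\tau$ is the orthogonal projection of $F$ onto the spectral subspace of $\Sigma_F$ for $(\tau^2,\infty)$. This subspace is invariant and has dimension at most $(|F|_p/\tau)^p$. Hence $[F]_\tau$ is real if $F$ is real, and lies in $H$ if $F$ does. Also $|F-[F]_\tau|_\infty\le\tau$ and $|[F]_\tau|_1\le\|F\|_2^2/\tau$.

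The inequality of Rudin \cite{Ru} and of Fig\`a-Talamanca and Rider \cite{FR} (see also \cite{MP,Pi2}) states that $\|z\|_p\le CS\sqrt p\,\|z\|_2$ for $p\ge2$ and all $z$ with spectrum in $E$. It extends at once to $H$, whose members have mean zero. Thus, with $K=CS$,
\begin{equation}\label{eq:subg}
\int e^z\le e^{K^2\|z\|_2^2/2}\qquad(z\in H).
\end{equation}
The case $p=4$ and H\"older's inequality give
\begin{equation}\label{eq:prod}
\|zz'\|_2\lesssim\|z\|_2\|z'\|_2,\qquad\|\Pi(zF)\|_2\lesssim\|z\|_2\|F\|_2\qquad(z,z'\in H,\ F\in L^2).
\end{equation}

Let $V\subset H$ be invariant, with orthonormal basis $e_1,\dots,e_n$, and let $\Pi_V$ be the projection onto $V+iV$. Then $\sum e_l(x)e_l(xt)=k_V(t)$ does not depend on $x$. We have $k_V\in V$ and $\|k_V\|_2^2=k_V(1)=n$. Put $\phi_F(t)=\int F(x)\overline{F(xt)}\,dx$, so that
$$\|\phi_F\|_\infty\le\|F\|_2^2,\qquad\|\phi_F\|_2=|F|_4^2\le|F|_\infty\|F\|_2 .$$
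If $R$ is a random function with $\E R(x)\overline{R(xt)}=\kappa(t)$ for all $x$, then expanding the square gives
\begin{equation}\label{eq:second}
\E\|\Pi_V(RF)\|_2^2=\int k_V\,\kappa\,\phi_F .
\end{equation}

Finally, let $e(F,\rho)$ be the logarithm of the least number of Borel cells in a partition of $G$ such that $\|gF-g'F\|_2\le\rho$ whenever $g$ and $g'$ lie in the same cell. If $F$ lies in an invariant space of real dimension $n$, then comparison of volumes gives
\begin{equation}\label{eq:vol}
e(F,\rho)\le n\log(1+4\|F\|_2/\rho).
\end{equation}

We need several preliminary lemmas. The first is a form of Chang's lemma \cite{Ch}, proved by entropy as in \cite{IMR}.

\begin{lemma}\label{lem:chang}
Let $\beta$ be a bounded probability density on $G$, and let $D=\int\beta\log\beta$. For $u\in H$, the average $\beta*u=\int gu\,\beta(g)\,dg$ satisfies
$$\|\beta*u\|_2\le K\sqrt{2D}\,|u|_\infty,\qquad|\beta*u|_1\le K\sqrt{2D}\,\|u\|_2 .$$
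\end{lemma}

{\bf Proof.} By Jensen's inequality, $\int z\beta\le D+\log\int e^z$. Take $z=K^{-2}\Pi\beta$ and use (\ref{eq:subg}) to get $\|\Pi\beta\|_2^2\le2K^2D$. Since $\beta*u=(\Pi\beta)*u$, both bounds follow from H\"older's inequality for Schatten norms.

\medskip
The next lemma is a quantitative relative of the theorem of Salinger and Varopoulos \cite{SV} that a convolution of two continuous measures gives no mass to a Helson set. Its proof uses Gaussian random Fourier series in the manner of \cite{MP}.

\begin{lemma}\label{lem:avg}
Let $u\in H$ and let $F$ be real, with $\|u\|_2,\|F\|_2\le1$. Then
$$\int\|\Pi(F\cdot gu)\|_2^2\,dg\le2\sqrt2\,S\,\bigl(|u|_\infty+|F|_\infty\bigr)^{1/2}.$$
\end{lemma}

{\bf Proof.} By (\ref{eq:prod}) and truncation, we may suppose that $F$ is a polynomial. Put $\psi=\phi_u\phi_F$. By (\ref{eq:second}), the left side equals $\int k_H\psi$. As $\psi$ is real, this is at most $2|\Pi_E\psi|_1$, where $\Pi_E$ restricts the spectrum to $E$.

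Let $\omega$ be complex Gaussian white noise on $(G,\mu)$, and put $\Psi(t)=\int\psi(s^{-1}t)\,d\omega(s)$. Then $\hat\Psi(\pi)=\hat\psi(\pi)\Gamma_\pi$, where the matrices $\Gamma_\pi$ are independent and have independent complex Gaussian entries of variance $1/d_\pi$. We have $\E\tr|\Gamma_\pi|^2=d_\pi$ and $\E\tr|\Gamma_\pi|^4=2d_\pi$. So, by H\"older's inequality and unitary invariance, $\E|\Gamma_\pi^*|$ is a scalar matrix that is at least $2^{-1/2}$. Since $\tr|a\Gamma_\pi|\ge\tr(|a|\,|\Gamma_\pi^*|)$ for every matrix $a$, we obtain
$$2^{-1/2}|\Pi_E\psi|_1\le\E|\Pi_E\Psi|_1\le S\,\E\|\Pi_E\Psi\|_\infty\le S\,\E\|\Psi\|_\infty .$$
The last step holds because $\Psi-\Pi_E\Psi$ is centered and independent of $\Pi_E\Psi$.

Write $u_s(x)=u(xs)$ and $F_s(x)=F(xs)$. Then $\psi(s^{-1}t)=\langle u_s,u_t\rangle\langle F_t,F_s\rangle$. Hence $\Psi(t)=\langle MF_t,u_t\rangle$, where $M$ is the random operator $Mz=\int\langle z,F_s\rangle u_s\,d\omega(s)$. In particular, $\|\Psi\|_\infty\le\|M\|$. Wick's formula for four complex Gaussian variables has two terms, and gives
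$$\E\|M\|^4\le\E\tr(MM^*)^2=\|F\|_2^4\|\phi_u\|_2^2+\|u\|_2^4\|\phi_F\|_2^2\le|u|_\infty^2+|F|_\infty^2 .$$
This proves the lemma.

\medskip
When the orbit of $F$ is small, the average over $g$ can be removed.

\begin{lemma}\label{lem:tri}
Let $u,h\in H$ and let $F$ be real. Suppose that all three have $L^2$ norm $O(1)$, and that $|u|_\infty\lesssim\delta$. Then, for all $\rho>0$,
$$\Bigl|\int uhF\Bigr|\lesssim(\delta+|F|_\infty)^{1/4}+\rho+\delta\sqrt{e(F,\rho)} .$$
\end{lemma}

{\bf Proof.} It is enough to bound $\|\Pi(Fu)\|_2$. Pick a point $g_l$ in each cell of a partition that realizes $e(F,\rho)$. Define self-adjoint operators on $H$ by $T_lz=\Pi(g_lF\cdot z)$. By (\ref{eq:prod}), $\|T_l\|\lesssim1$, and for every $g$,
\begin{equation}\label{eq:max}
\|\Pi(Fu)\|_2=\|\Pi(gF\cdot gu)\|_2\le\max_l\|T_l\,gu\|_2+O(\rho).
\end{equation}
By Lemma \ref{lem:avg},
$$\tr(T_l\Sigma_uT_l)=\int\|T_l\,gu\|_2^2\,dg\lesssim(\delta+|F|_\infty)^{1/2}.$$
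Since $\|\Sigma_u\|=|u|_\infty^2$, we can choose $\lambda>0$ with $\lambda^{-1}\lesssim\delta^2$ and $\lambda K^2\|T_l\Sigma_uT_l\|\le1/4$ for all $l$.

We now linearize, as in \cite{HKZ}. For $z\in H$, the function $g\mapsto\langle z,gu\rangle$ belongs to $H$, and its squared norm is $\langle\Sigma_uz,z\rangle$. So, if $\zeta$ is a standard Gaussian vector in $H$, (\ref{eq:subg}) gives
\begin{align*}
\int e^{\lambda\|T_lgu\|_2^2}\,dg=\E\int e^{\sqrt{2\lambda}\,\langle T_l\zeta,gu\rangle}\,dg
&\le\E\,e^{\lambda K^2\langle T_l\Sigma_uT_l\zeta,\zeta\rangle}\\
&\le e^{2\lambda K^2\tr(T_l\Sigma_uT_l)}.
\end{align*}
Here we used $(1-2r)^{-1/2}\le e^{2r}$ for $0\le r\le1/4$. Summing over $l$ and applying Jensen's inequality, we find
$$\int\max_l\|T_l\,gu\|_2^2\,dg\lesssim(\delta+|F|_\infty)^{1/2}+\delta^2e(F,\rho).$$
Now integrate (\ref{eq:max}) over $g$.

\begin{definition}
A real function $w$ is a $\delta$-core of a function $F$ if $|w|_{5/3}\lesssim1$ and $|F-w|_\infty\lesssim\sqrt\delta$. A function $W$ is $\delta$-simple if $\|W\|_2\lesssim1$ and $e(W,\rho)\lesssim1/\delta$ for some $\rho\lesssim\delta^{1/12}$.
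\end{definition}

A linear combination of boundedly many cores, with real coefficients $O(1)$, is a core of the corresponding combination. By (\ref{eq:interp}), two $\delta$-cores $w,w'$ of the same function satisfy
\begin{equation}\label{eq:unique}
\|w-w'\|_2\lesssim\delta^{1/12}.
\end{equation}
Every $\delta$-core $w$ is $\delta$-simple. Indeed, $[w]_{\sqrt\delta}$ lies in an invariant space of dimension $O(\delta^{-5/6})$, and it is within $O(\delta^{1/12})$ of $w$ in $L^2$ by (\ref{eq:interp}); so (\ref{eq:vol}) applies. It follows that $\varphi(w)$ is also $\delta$-simple, whenever $\varphi(0)$ and the Lipschitz constant of $\varphi$ are $O(1)$.

\begin{lemma}\label{lem:core}
Let $u,h\in H$, with $\|u\|_2,\|h\|_2\lesssim1$ and $|u|_\infty\lesssim\delta$.

{\rm(i)} The function $[uh]_{\sqrt\delta}$ is a $\delta$-core of $uh$.

{\rm(ii)} If $w$ is any $\delta$-core of $uh$, and $F$ is real and $\delta$-simple, then
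$$\int(uh-w)F=O(\delta^{1/12}).$$
\end{lemma}

{\bf Proof.} (i) Let $\tau\ge\sqrt\delta$, and suppose that $uh$ has $n\ge1$ singular values in $(\tau,2\tau]$. By (\ref{eq:prod}), $n\lesssim1/\delta$. Let $F$ be $[uh]_\tau-[uh]_{2\tau}$ divided by its $L^2$ norm. Then
$$\int uhF\ge\tau\sqrt n,\qquad|F|_\infty\le2/\sqrt n,\qquad e(F,\delta)\le n\log(5/\delta).$$
Lemma \ref{lem:tri}, with $\rho=\delta$, gives
$$\tau\sqrt n\lesssim(\delta+n^{-1/2})^{1/4}+\delta+\sqrt{\delta\log(5/\delta)}\lesssim n^{-1/8}.$$
So $n\lesssim\tau^{-8/5}$, and these singular values contribute $O(\tau^{1/15})$ to the sum of the $5/3$-th powers. Now sum over the numbers $\tau=2^l\sqrt\delta$, $l\ge0$, that are less than $|uh|_\infty\lesssim1$.

(ii) Let $\eta=\delta^{5/12}$, $F_1=[F]_\eta$ and $F_2=F-F_1$. Then
$$\Bigl|\int(uh-w)F_1\Bigr|\le|uh-w|_\infty|F_1|_1\lesssim\sqrt\delta/\eta,\qquad\Bigl|\int wF_2\Bigr|\le|w|_{5/3}|F_2|_{5/2}\lesssim\eta^{1/5}.$$
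Both bounds equal $\delta^{1/12}$. The function $F_2$ is the image of $F$ under a projection that commutes with translations, so $e(F_2,\rho)\le e(F,\rho)$. Hence Lemma \ref{lem:tri} gives $\int uhF_2=O(\delta^{1/12})$, and the proof is finished.

\medskip
If $u$ and $h$ were centered and jointly Gaussian with covariance $w$, then we would have $\E\,ue^{ih}=iw\,\E e^{ih}$. This is Stein's identity. The main lemma is its counterpart for Sidon series.

\begin{lemma}\label{lem:main}
Let $u,h\in H$ satisfy
$$\|u\|_2,\|h\|_2\lesssim1,\qquad|u|_\infty\lesssim\delta,\qquad|u|_1,|h|_1\lesssim\delta^{-1.01}.$$
Let $w$ be a $\delta$-core of $uh$, and let $W$ be $\delta$-simple with $\|W\|_\infty\lesssim1$. Then
$$\int(u-iw)\,We^{ih}=O(\delta^{0.01}).$$
\end{lemma}

{\bf Proof.} Let $\tau=\delta^{1.03}$, $u_0=[u]_\tau$ and $h_0=[h]_\tau$. Then
\begin{equation}\label{eq:trunc}
\|u-u_0\|_2+\|h-h_0\|_2\le(\tau|u|_1)^{1/2}+(\tau|h|_1)^{1/2}\lesssim\delta^{0.01}.
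\end{equation}
The translates of $u_0$ and $h_0$ span an invariant space $V\subset H$ of dimension $n\lesssim\delta^{-2.04}$. Write $k=k_V$ and $s=\delta^{0.99}$. Then $K^2s^4n\lesssim\delta^{1.92}$. We may assume that $K^2s^4n\le1$, since otherwise $1\lesssim\delta$ and there is nothing to prove. Put
$$F=We^{ih_0},\qquad F_1=[F]_{\delta^{1/12}},\qquad y=\Pi_V(F-ih_0F_1).$$
By (\ref{eq:prod}), $\|y\|_2\lesssim1$. We shall show that
\begin{equation}\label{eq:claim}
\int u_0\,y=O(\delta^{0.01}).
\end{equation}

{\em The observation.} The function $W$ is $\delta$-simple, and $F_1$ lies in an invariant space of dimension $O(\delta^{-1/6})$. So $G$ can be partitioned into $\exp(O(1/\delta))$ cells, on each of which both $gW$ and $gF_1$ vary by $O(\delta^{1/12})$ in $L^2$. Fix a point in each cell. Let $g$ be a random element of $G$ with law $\mu$, and let $g_*$ be the chosen point of its cell. Let $N=s\sum_{l=1}^n\zeta_le_l$, where $(e_l)$ is an orthonormal basis of $V$ and the $\zeta_l$ are standard Gaussian variables, independent of each other and of $g$. We observe $g_*$ and
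$$Y=gh_0+N .$$

Let $\beta$ be the conditional density of $g$ given $(g_*,Y)$. Then $\E\int\beta\log\beta$ is the mutual information between $g$ and $(g_*,Y)$. By the chain rule, it is at most the entropy of $g_*$ plus the mean relative entropy of the law of $gh_0+N$, for fixed $g$, with respect to the law of $N$. That is,
$$\E\int\beta\log\beta\le O(1/\delta)+\frac{\|h_0\|_2^2}{2s^2}\lesssim\delta^{-1.98}.$$
Since $\E[gu_0\mid g_*,Y]=\beta*u_0$, Lemma \ref{lem:chang} gives
\begin{equation}\label{eq:blind}
\E\bigl\|\,\E[gu_0\mid g_*,Y]\,\bigr\|_2^2\lesssim\delta^2\delta^{-1.98}=\delta^{0.02}.
\end{equation}

{\em The estimate of $gy$.} Consider the following function of the observation:
$$\tilde y=\Pi_V\bigl(g_*W\cdot e^{iY+s^2n/2}-iY\cdot g_*F_1\bigr).$$
Put
$$\tilde F=g_*W\cdot e^{i\,gh_0},\qquad F_2=\tilde F-g_*F_1,\qquad R=e^{iN+s^2n/2}-1-iN .$$
Then
$$\tilde y-gy=\Pi_V(\tilde F-gF)-i\,\Pi_V\bigl(gh_0\cdot(g_*F_1-gF_1)\bigr)+i\,\Pi_V(NF_2)+\Pi_V(R\tilde F).$$
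The first two terms have norm $O(\delta^{1/12})$, by the choice of the cells and (\ref{eq:prod}). For the other two we fix $g$, and take the expectation $\E_N$ over $N$ only.

We have $\|F_2\|_2\lesssim1$, and
$$|F_2|_\infty\le\|\tilde F-gF\|_2+|F-F_1|_\infty+\|gF_1-g_*F_1\|_2\lesssim\delta^{1/12}.$$
Also $\E N(x)N(xt)=s^2k(t)$, where $k\in H$ and $\|k\|_2^2=n$. So (\ref{eq:second}) and (\ref{eq:prod}) give
$$\E_N\|\Pi_V(NF_2)\|_2^2\le s^2\|k^2\|_2\|\phi_{F_2}\|_2\lesssim s^2n\,\delta^{1/12}\lesssim\delta^{1/12-0.06}\le\delta^{0.02}.$$
Since $N(x)$ has variance $s^2n$, a Gaussian computation shows that
$$\E R(x)\overline{R(xt)}=e^{s^2k(t)}-1-s^2k(t).$$
By (\ref{eq:subg}), $\int e^{2s^2|k|}\le2e^{2K^2s^4n}\le2e^2$. So (\ref{eq:second}) gives
$$\E_N\|\Pi_V(R\tilde F)\|_2^2\le\|\tilde F\|_2^2\,s^4\int|k|^3e^{s^2|k|}\lesssim s^4\|k\|_6^3\lesssim s^4n^{3/2}\lesssim\delta^{0.9}.$$
Altogether,
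\begin{equation}\label{eq:estimate}
\E\|\tilde y-gy\|_2^2\lesssim\delta^{0.02},\qquad\hbox{and hence}\qquad\E\|\tilde y\|_2^2\lesssim1 .
\end{equation}

{\em Conclusion.} By the invariance of $\mu$,
$$\int u_0\,y=\E\int gu_0\cdot gy=\E\int\E[gu_0\mid g_*,Y]\cdot\tilde y+\E\int gu_0\cdot(gy-\tilde y).$$
So (\ref{eq:claim}) follows from (\ref{eq:blind}), (\ref{eq:estimate}) and the Cauchy--Schwarz inequality.

Since $u_0\in V$, (\ref{eq:claim}) says that $\int u_0F-i\int u_0h_0F_1=O(\delta^{0.01})$. By (\ref{eq:trunc}) and (\ref{eq:prod}), we may replace $u_0$ by $u$ in the first integral and $u_0h_0$ by $uh$ in the second. Next,
$$\Bigl|\int(uh-w)F_1\Bigr|\lesssim\delta^{1/2-1/12},\qquad\Bigl|\int w(F-F_1)\Bigr|\le|w|_{5/3}|F-F_1|_{5/2}\lesssim\delta^{1/60}.$$
Thus $\int(u-iw)F=O(\delta^{0.01})$. Finally, $\|F-We^{ih}\|_2\lesssim\delta^{0.01}$ by (\ref{eq:trunc}), and the lemma follows.

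\section{The distribution of real and Banach valued Sidon series}

Fix a real Sidon series $f$ with $\|f\|_2\le1$. Passing to a finite subset of $E$, we may keep the notation of Section 2, with $f\in H$. Lemma \ref{lem:main} will be used to pass from $m$ to $f$ one scale at a time, as in Lindeberg's method. The variance that remains to be added must stay nonnegative along the way. For this reason the intermediate functions are taken to be averages of translates of $f$.

\begin{definition}
A function $m\in H$ is $\delta$-admissible if
$$\|m\|_2\le1,\qquad|f-m|_\infty\le\delta,\qquad|m|_1\lesssim\delta^{-1.01},$$
and if $m^2\le\int g(f^2)\,d\nu(g)$ pointwise, for some probability measure $\nu$ on the set $B_\delta$ of (\ref{eq:B}).
\end{definition}

Convex combinations of $\delta$-admissible functions are $\delta$-admissible, and so are $\delta/2$-admissible functions. If $|f|_\infty\le\delta$, then $0$ is $\delta$-admissible.

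\begin{lemma}\label{lem:adm}
{\rm(i)} The average of $gf$ over $g\in B_\delta$ is $\delta$-admissible.

{\rm(ii)} Let $m$ be $\delta$-admissible. Then $[f^2-m^2]_{\sqrt\delta}$ is a $\delta$-core of $f^2-m^2$, and every such $\delta$-core $v$ satisfies $\|v_-\|_2\lesssim\delta^{1/24}$.
\end{lemma}

{\bf Proof.} (i) The functions $[f]_{\delta/4}$ and $[f^2]_{\delta/4}$ lie in invariant spaces of dimension $O(\delta^{-2})$. By (\ref{eq:vol}), $G$ has a partition into $\exp(O(\delta^{-2}\log(2/\delta)))$ cells, on each of which the translates of both functions vary by at most $\delta/2$. If $g$ and $g'$ lie in one cell, then $g^{-1}g'\in B_\delta$. Taking a cell of largest measure, we get
$$\log\bigl(1/\mu(B_\delta)\bigr)\lesssim\delta^{-2}\log(2/\delta).$$
Lemma \ref{lem:chang}, applied to the uniform density on $B_\delta$, now gives the bound on $|m|_1$. The other three conditions follow by convexity.

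(ii) Since $f^2-m^2=(f-m)(f+m)$, the first assertion is Lemma \ref{lem:core}(i). The function $v_-$ is nonnegative and $\delta$-simple. So Lemma \ref{lem:core}(ii) gives
\begin{align*}
-\|v_-\|_2^2=\int vv_-&=\int(f^2-m^2)v_-+O(\delta^{1/12})\\
&\ge\int\Bigl(\int\bigl(f^2-g(f^2)\bigr)v_-\Bigr)d\nu(g)+O(\delta^{1/12}).
\end{align*}
For $g\in B_\delta$ we have $|f-gf|_\infty\le\delta$, and $0$ is a $\delta$-core of $(f-gf)(f+gf)$. By Lemma \ref{lem:core}(ii) again, the inner integral is $O(\delta^{1/12})$. This proves (ii).

\begin{theorem}\label{th:char}
Let $0<\eps\le1$. Let $m$ be $\eps$-admissible, and let $v$ be an $\eps$-core of $f^2-m^2$. Then, for all real $\xi$,
$$\Bigl|\int e^{i\xi f}-\int e^{i\xi m-\xi^2v_+/2}\Bigr|\le C\bigl(S(E)+|\xi|\bigr)^A\eps^{0.01}.$$
\end{theorem}

{\bf Proof.} We take $S=S(E)+|\xi|$, so that $\xi=O(1)$. Let $\theta(r)=e^{-r}$ for $r\ge0$ and $\theta(r)=2-e^r$ for $r<0$, and put $\Theta(r)=\theta(\xi^2r/2)$. Then $\Theta$ is continuously differentiable, and
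\begin{equation}\label{eq:theta}
|\Theta|\le2,\qquad|\Theta'|\le\xi^2/2,\qquad|\xi^2\Theta(r)+2\Theta'(r)|\le\xi^4r_- .
\end{equation}

Let $\delta_j=2^{-j}\eps$, $m_0=m$ and $v_0=v$. For $j\ge1$, let $m_j$ be the average of $gf$ over $B_{\delta_j}$, and let $v_j=[f^2-m_j^2]_{\sqrt{\delta_j}}$. Put
$$I_j=\int\Theta(v_j)\,e^{i\xi m_j}.$$
As $j\to\infty$, we have $m_j\to f$ in the finite dimensional space $H$, and so $\|v_j\|_2\le\|f^2-m_j^2\|_2\to0$. Hence $I_j\to\int e^{i\xi f}$. By Lemma \ref{lem:adm}(ii),
$$I_0=\int e^{i\xi m-\xi^2v_+/2}+O(\eps^{1/24}).$$
It is therefore enough to prove that $I_{j+1}-I_j=O(\delta_j^{0.01})$, uniformly in $j$.

Fix $j$, and write $\delta=\delta_j$ and $u=m_{j+1}-m_j$. Then $|u|_\infty\le2\delta$ and $|u|_1\lesssim\delta^{-1.01}$. By Lemma \ref{lem:core}(i), $um_j$ and $u^2$ have $\delta$-cores $w_1$ and $w_2$. For $0\le t\le1$, put
$$m(t)=m_j+tu,\qquad v(t)=v_j-2tw_1-t^2w_2,\qquad w(t)=w_1+tw_2 .$$
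Then $m(t)$ is $\delta$-admissible, $v(t)$ is a $\delta$-core of $f^2-m(t)^2$, and $w(t)$ is a $\delta$-core of $u\,m(t)$. Consider
$$I(t)=\int\Theta(v(t))\,e^{i\xi m(t)}.$$
We have $I(0)=I_j$. Both $v(1)$ and $v_{j+1}$ are $\delta$-cores of $f^2-m_{j+1}^2$, so (\ref{eq:unique}) gives $I(1)=I_{j+1}+O(\delta^{1/12})$. Since $v'(t)=-2w(t)$,
\begin{align*}
I'(t)={}&i\xi\int\bigl(u-i\xi w(t)\bigr)\,\Theta(v(t))\,e^{i\xi m(t)}\\
&-\int w(t)\,\bigl(\xi^2\Theta+2\Theta'\bigr)(v(t))\,e^{i\xi m(t)}.
\end{align*}
The first term is $O(\delta^{0.01})$, by Lemma \ref{lem:main} with $h=\xi m(t)$ and $W=\Theta(v(t))$. By (\ref{eq:theta}) and Lemma \ref{lem:adm}(ii), the second is at most $\xi^4\|w(t)\|_2\|v(t)_-\|_2\lesssim\delta^{1/24}$ in modulus. Integrating over $t$ completes the proof.

\medskip
To return from characteristic functions to distributions, we use a standard smoothing argument.

\begin{lemma}\label{lem:smooth}
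Let $M\ge1$, $a\ge0$ and $0<\Delta\le1$. Let $X$ and $Y$ be random vectors in $\R$ or $\R^2$ with second moments at most $M$, whose characteristic functions differ at each $\xi$ by at most $M(1+|\xi|)^a\Delta$. Then $d(X,Y)\le C_aM\Delta^{1/(a+6)}$, where $C_a$ depends only on $a$.
\end{lemma}

{\bf Proof.} Let $\sigma=\Delta^{1/(a+6)}$. Add to $X$ and to $Y$ an independent standard Gaussian vector multiplied by $\sigma$. This moves each of them by at most $2\sigma$ in the distance $d$. By Fourier inversion, the new densities differ by at most $C_aM\sigma^{-a-2}\Delta$. Integrate their difference against a 1-Lipschitz function that vanishes at $0$. The ball of radius $1/\sigma$ contributes at most $C_aM\sigma^{-a-5}\Delta=C_aM\sigma$. Its complement contributes at most $CM\sigma$, by the bound on the second moments.

\medskip
{\bf Proof of Theorems \ref{th:main} and \ref{th:general}.} Put $m=0$ in the case of Theorem \ref{th:main}. In both cases $m$ is $\eps$-admissible and $v$ is an $\eps$-core of $f^2-m^2$, by Lemma \ref{lem:adm}. This gives the stated bounds on $|m|_1$ and $|v|_{5/3}$. The characteristic function of $m+\sqrt{v_+}Z$ is $\int e^{i\xi m-\xi^2v_+/2}$. So Theorem \ref{th:char} and Lemma \ref{lem:smooth} give
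$$d\bigl(f,\ m+\sqrt{v_+}\,Z\bigr)\le CS(E)^A\eps^c,$$
where we may take $A\ge1$. The distance is also at most $CS(E)$, because $\|v\|_2\le\|f^2-m^2\|_2\le CS(E)^2$. The geometric mean of these two bounds, with weights $1/A$ and $1-1/A$, is at most $CS(E)^2\eps^{c/A}$.

\medskip
{\bf Proof of Corollary \ref{cor:clt}.} Let $\eps_n=|f_n|_\infty$ and $v_n=[f_n^2]_{\sqrt{\eps_n}}$. The $v_n$ are bounded in $L^2$, and $\|(v_n)_-\|_2\to0$. So every subsequence has a further subsequence along which $v_n$ converges in law to some $V\ge0$. Along it, $f_n\to\sqrt VZ$ by Theorem \ref{th:main}. By (\ref{eq:subg}), all moments of $f_n$ converge, and $\E e^{t^2V/2}\le e^{K^2t^2/2}$ for all $t$. Hence $V\le K^2$, $\E V=1$, and $\int f_n^4\to3\E V^2$.

Next, $|\sqrt{(v_n)_+}-1|\le|v_n-1|$, and (\ref{eq:interp}) gives
$$\|v_n-1\|_2\lesssim\bigl(\sqrt{\eps_n}+|f_n^2-1|_\infty\bigr)^{1/6}.$$
With Theorem \ref{th:main} and a geometric mean as above, this proves (\ref{eq:normal}). So (c) implies (a). Convergence of moments shows that (a) implies (b). If (b) holds, then every limit $V$ has $\E V^2=\E V=1$, and so $V=1$. Thus $v_n\to1$ in $L^1$, and (c) follows from $|f_n^2-1|_\infty\le\|v_n-1\|_1+\sqrt{\eps_n}$.

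\begin{remark}\rm
The class of limit laws cannot be narrowed. Let $p$ be a real polynomial on the circle with $\|p\|_2=1$. The functions $p(x)\sqrt{2/N}\sum_{N<k\le2N}\cos2^kx$ have their spectra in one Sidon set, and they converge in law to $|p|Z$. Every nonnegative variable of mean $1$ is a limit in law of such functions $p^2$.

Nor can the Sidon property be weakened to the property of being $\Lambda(q)$ for all $q<\infty$. The products $r_kr_l$ form such a set, but $\binom N2^{-1/2}\sum_{k<l\le N}r_kr_l$ converges in law to $(Z^2-1)/\sqrt2$, which is not symmetric.
\end{remark}

We turn to applications. Aistleitner and Berkes \cite{AB} proved the second assertion of the next corollary for Hadamard sequences and functions of bounded variation. Here the $n_k$ may come in any order.

\begin{corollary}
Let $n_1,n_2,\dots$ be distinct positive integers that form a Sidon set. Let $\varphi$ be a real function on the circle with mean zero and $|\varphi|_1<\infty$, and put $f_N(x)=N^{-1/2}\sum_{k\le N}\varphi(n_kx)$. Then every limit law of $(f_N)$ is a mixture of centered Gaussian laws. Suppose further that, for all nonzero integers $j$ and $j'$,
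$$\max_{b\ne0}\#\{k,l\le N:\ jn_k+j'n_l=b\}=o(N).$$
Then $d(f_N,\|f_N\|_2Z)\to0$.
\end{corollary}

{\bf Proof.} We have $\|f_N\|_2\le|\varphi|_1$, and the mixtures form a weakly closed class. So we may suppose that $\varphi$ is a polynomial. The spectra of the $f_N$ then lie in a finite union of dilates of $\{n_k\}$, which is a Sidon set by Drury's theorem \cite{Dr}. Also $|f_N|_\infty\le|\varphi|_1N^{-1/2}$, and the arithmetic hypothesis gives $|f_N^2-\|f_N\|_2^2|_\infty\to0$. Subsequences with $\|f_N\|_2\to0$ need no argument. Along subsequences with $\|f_N\|_2$ bounded below, apply Corollary \ref{cor:clt} to $f_N/\|f_N\|_2$.

\medskip
Because the error in (\ref{eq:normal}) is a power, it also yields the law of the iterated logarithm, which Erd\H os and G\'al \cite{EG} proved for Hadamard sequences.

\begin{theorem}
There is an absolute constant $A_0$ with the following property. Let $n_1,n_2,\dots$ be distinct positive integers that form a Sidon set, and suppose that
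$$L_N=\max_{b\ne0}\#\{k,l\le N:\ n_k\pm n_l=b\}=O\bigl(N/(\log N)^{A_0}\bigr).$$
Then, for almost every $x$,
$$\limsup_{N\to\infty}\frac{\sum_{k\le N}\cos n_kx}{\sqrt{N\log\log N}}=1 .$$
\end{theorem}

{\bf Proof.} In the statement and in this proof, $O$ has its usual meaning. Let $T_N=\sqrt2\sum_{k\le N}\cos n_kx$. Fix $q>1$, and for large $j$ put
$$N_j=\lfloor q^j\rfloor,\qquad M_j=N_j-N_{j-1},\qquad X_j=(T_{N_j}-T_{N_{j-1}})/\sqrt{M_j}.$$
For $j\le j'$, the nonconstant Fourier coefficients of $X_jX_{j'}$ are at most
$$C\min(L_{N_{j'}},M_j)/\sqrt{M_jM_{j'}}\le C(L_{N_{j'}}/M_{j'})^{1/2}=O(j^{-A_0/2}).$$
Apply (\ref{eq:normal}) to $T_{N_j}/\sqrt{N_j}$ and to the normalized linear combinations of $X_j$ and $X_{j'}$, and then use Lemma \ref{lem:smooth}. If $A_0$ is large enough, we obtain
\begin{equation}\label{eq:pairs}
d\bigl(T_{N_j}/\sqrt{N_j},\,Z\bigr)=O(j^{-4}),\qquad d\bigl((X_j,X_{j'}),(Z,Z')\bigr)=O(j^{-4})\quad(j<j'),
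\end{equation}
where $Z'$ is an independent copy of $Z$.

The first estimate and the Borel--Cantelli lemma give $\limsup|T_{N_j}|/\sqrt{2N_j\log j}\le1$ almost everywhere. Theorem \ref{th:AM} with values in $\ell^\infty$, together with L\'evy's inequality for Rademacher sums, gives
$$\mu\Bigl[\max_{N_{j-1}<N\le N_j}|T_N-T_{N_{j-1}}|\ge C_1\sqrt{M_j\log j}\Bigr]=O(j^{-2}),$$
where $C_1$ depends only on the Sidon constant. Letting $q$ decrease to $1$, we conclude that
\begin{equation}\label{eq:upper}
\limsup\frac{|T_N|}{\sqrt{2N\log\log N}}\le1\qquad\hbox{a.e.}
\end{equation}

For the lower bound, fix $0<\eta<1$ and let $t=(1-\eta)\sqrt{2\log J}$. Let $\chi$ be $0$ below $t$, $1$ above $t+1$, and linear in between. By (\ref{eq:pairs}), the sum $\sum_{J\le j\le2J}\chi(X_j)$ has a mean that tends to infinity with $J$, and its variance exceeds its mean by at most $O(J^{-2})$. So the sum is positive with probability tending to $1$. Hence $\limsup X_j/\sqrt{2\log j}\ge1$ almost everywhere. By (\ref{eq:upper}),
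$$\limsup\frac{T_{N_j}}{\sqrt{2N_j\log\log N_j}}\ge\sqrt{1-1/q}-\sqrt{1/q}\qquad\hbox{a.e.},$$
and we let $q\to\infty$.

\medskip
Our last application is to the Banach valued series of Theorem \ref{th:AM}.

\begin{theorem}
Let $G$ be abelian, and let $\{\gamma_k\}$ be a Sidon set of nontrivial characters. Let $f_n=\sum_ka_{nk}\gamma_k$ be finite sums with coefficients in a separable complex Banach space $B$. Suppose that the laws of $\sum_ka_{nk}r_k$ are tight, and that $\max_k|x^*(a_{nk})|\to0$ for each $x^*\in B^*$. Then the laws of the $f_n$ are tight, and each of their limits is a mixture of centered Gaussian measures on $B$.
\end{theorem}

{\bf Proof.} Let $Q\subset B$ be compact and absolutely convex. Apply Theorem \ref{th:AM} to the norm whose unit ball is the closed $\eta$-neighborhood of $Q$, and let $\eta\to0$. This gives $\mu[f_n\notin2c_1Q]\le c_1P[\sum_ka_{nk}r_k\notin Q]$, and tightness follows.

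Let $x_1^*,x_2^*,\dots$ be continuous real linear functionals that separate the points of $B$, and put $u_{nl}=x_l^*(f_n)$. For each $l$, these real Sidon series are bounded in $L^2$, because tight scalar Rademacher sums have bounded variances. Choose $\eps_n\to0$ so slowly that, for each $l$, $|u_{nl}|_\infty\le\eps_n$ for all large $n$. Given a subsequence along which $f_n$ converges in law, pass to a further one along which the array $([u_{nl}u_{nl'}]_{\sqrt{\eps_n}})_{l,l'}$ converges in law to a random array $(V_{ll'})$.

Fix a finitely supported real sequence $(\xi_l)$. By Lemma \ref{lem:core}(i), $\sum\xi_l\xi_{l'}[u_{nl}u_{nl'}]_{\sqrt{\eps_n}}$ is an $\eps_n$-core of $(\sum\xi_lu_{nl})^2$, with constants independent of $n$. After rescaling, Lemma \ref{lem:adm}(ii) and Theorem \ref{th:char} apply with $m=0$. They show that $\sum\xi_l\xi_{l'}V_{ll'}\ge0$ almost surely, and that
$$\int\exp\Bigl(i\sum\xi_lu_{nl}\Bigr)\longrightarrow\E\exp\Bigl(-\frac12\sum\xi_l\xi_{l'}V_{ll'}\Bigr).$$
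So $(V_{ll'})$ is almost surely a covariance, and the image of the limit law under $x\mapsto(x_l^*(x))_l$ is a mixture of centered Gaussian laws on $\R^{\bf N}$. This map is a linear Borel isomorphism of $B$ onto a Borel set, which must carry almost every law in the mixture. These laws therefore come from centered Gaussian measures on $B$.

\medskip
The exponent $c$ produced by the proof of Theorem \ref{th:main} is small. Sums of Rademacher functions with equal coefficients show that it cannot exceed $1$, and we do not know its best value.

\end{document}
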